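\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\dd}{\boldsymbol d}
\newcommand{\cG}{\mathscr G}
\newcommand{\Gc}{\mathscr G^{\mathrm{conn}}}
\newcommand{\cH}{\mathscr H}
\newcommand{\cS}{\mathscr S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\e}{\mathrm e}
\newcommand{\pn}{n^{O(1)}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title[The switch chain on connected graphs]{Rapid mixing of the switch chain on connected graphs\\ with a fixed degree sequence}
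\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the switch chain on connected simple graphs with a fixed degree sequence. We prove that it mixes in polynomial time for every degree sequence with $n$ vertices and at least $n+n^{1-\delta}$ edges, where $\delta>0$ is an absolute constant. There is no bound on the largest degree or on the number of leaves, so the connected graphs may be an exponentially small fraction of all graphs with these degrees. We replace connectivity by a {\em parity condition} on orientations, route canonical paths within the resulting slice by {\em mountain climbing}, and pass from typical to arbitrary starting graphs by removing the leaves one at a time.
\end{abstract}
\maketitle

\section{Introduction and results}

The standard way to randomise a graph while keeping its degrees is to exchange the endpoints of two edges repeatedly. Kannan, Tetali and Vempala \cite{KTV} conjectured that this {\em switch chain} always mixes in polynomial time. After results for regular, sparse and stable sequences \cite{CDG,GS,EGMMSS}, the conjecture was recently proved for bipartite graphs \cite{FQW} and for simple graphs \cite{OAI}.

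When the network to be modelled is connected, one also rejects the switches that disconnect it \cite{GMZ,VL}. Polynomial bounds for this {\em connected} switch chain were obtained by Feder, Guetz, Mihail and Saberi \cite{FGMS}, for regular graphs and under some conditions beyond them. Cooper, Dyer, Greenhill and Handley \cite{CDGH} sharpened them for regular graphs of even degree. Both proofs embed the unconstrained chain in the connected one, which requires connected graphs to be reasonably common. Leaves destroy this property. Bell, Donderwinkel and van der Hofstad \cite{BDH} show that a positive proportion of leaves makes connectivity exponentially unlikely. They obtain a sampler that runs in subexponential time, and raise the problem of better bounds. In this paper, we show that the connected switch chain mixes rapidly however many leaves there are, and however large the other degrees.

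\subsection{Model and results}\mbox{}

\hd{Model and assumptions.}
Let $\dd=(d_v)_{v\in V}$ be a sequence of positive integers with sum $2m$, and let $n=|V|$. We write $\cG=\cG_{\dd}$ for the set of simple graphs on $V$ with these degrees, and $\Gc$ for the set of connected ones. A {\em switch} replaces two edges $ab,cd$ by $ac,bd$ or by $ad,bc$.

The {\em connected switch chain} stays put with probability $1/2$. Otherwise it chooses two distinct edges and one of their two switches uniformly, and moves if the result lies in $\Gc$. The chain is symmetric, and it is irreducible by a theorem of Taylor \cite{Tay}. Its stationary law is therefore the uniform law $\mu$ on $\Gc$.

\begin{condition}[Excess]\label{cond}
The set $\Gc$ is non-empty and $m\ge n+n^{1-\delta}$, where $\delta=10^{-5}$.
\end{condition}

\hd{The mixing time.}
Let $t_{\rm mix}(\theta)$ be the first time at which the law of the chain is within total variation distance $\theta$ of $\mu$, from every starting graph.

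\begin{theorem}[Rapid mixing of the connected switch chain]\label{thm:main}
There is an absolute constant $C$ such that, under Condition \ref{cond},
\[
t_{\rm mix}(\theta)\le n^C\log(1/\theta)\qquad\text{for all }\theta\in(0,1/2].
\]
\end{theorem}

In particular, the theorem applies, for large $n$, to every sequence that has a connected realisation and whose average degree exceeds $2$ by a fixed amount. This includes all sequences considered in \cite{BDH}, power laws of any exponent, and sequences that combine a dense core with many leaves.

\subsection{Overview of the proof}
Components that contain a cycle can be spliced together at polynomial cost. The difficulty is to exclude {\em tree} components.

\hd{From typical graphs to all graphs.}
Given the neighbour of a leaf, the rest of a uniform connected graph is again a uniform connected graph with prescribed degrees. We use this in a martingale decomposition, in the spirit of Lu and Yau \cite{LY} and of spectral independence \cite{ALO}. It reduces Theorem \ref{thm:main} to a {\em weak} Poincar\'e inequality, in which rare graphs may be ignored, and a bound on unlikely attachments of a leaf.

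\hd{Local substitutes for connectivity.}
If few leaves are attached to vertices of small degree, then nearly all tree components are stars, and forbidding stars is a local constraint. Otherwise we use a classical fact (see \cite{FJS}): a connected graph has an orientation with all out-degrees odd precisely when its numbers of edges and vertices have the same parity. Trees never do. Counting such orientations thus excludes trees by a constraint at single vertices.

\hd{Paths within a slice.}
Parity constraints are compatible with the canonical paths of Jerrum and Sinclair \cite{JS}, as in McQuillan's windable functions \cite{McQ}. One global constraint remains: there must be as many heads as tails. We preserve it by exchanging an arc with two moving ends, chosen by the mountain climbing theorem \cite{GPY}. For another approach to cardinality constraints on matchings, see \cite{AASV}.

\hd{Absence of a bottleneck.}
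The number of ways to pair heads with tails is log-{\em convex} in the number of edges to be formed, which could create two phases. A coupling of Chen and Gu \cite{CG} gives a variance bound with exactly the constant needed to exclude this.

\subsection{Discussion and open problems}\mbox{}

\hd{Results used.}
We use two external theorems, stated in Section \ref{sec:local}. One is Taylor's. The other is the polynomial mixing of the unconstrained chain, from the recent preprint \cite{OAI}.

\hd{What remains open.}
We do not treat all degree sequences, since Condition \ref{cond} excludes those with $n-1\le m<n+n^{1-\delta}$. We expect polynomial mixing there too. Our exponent $C$ is large, and we have optimised neither it nor $\delta$. It would be interesting to have near-linear bounds for sparse sequences, such as those of Robertson \cite{Rob} for the unconstrained chain.

\hd{Organisation of this paper.}
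Section \ref{sec:local} collects tools. Section \ref{sec:leaves} reduces Theorem \ref{thm:main} to two propositions. The first is proved in Sections \ref{sec:stars} and \ref{sec:odd}, and the second in Section \ref{sec:attach}.

\section{Local modifications of graphs}\label{sec:local}

By irreducibility, we may assume that $n$ is large. We fix $n$ and set
\[
\varepsilon=n^{-\delta},\qquad R=\lceil n^{3\delta}\rceil,\qquad L=R^5,\qquad \eta=R^{-3}.
\]
Since we will delete vertices, we call $\dd$ {\em admissible} if $\Gc\neq\varnothing$, $|V|\le n$ and $m-|V|\ge\varepsilon n$. All sequences below are admissible, and $k$ denotes the number of leaves. Implicit constants depend neither on $n$ nor on $\dd$. A quantity is {\em negligible} if it is at most $\exp(-n^c)$ for a constant $c>0$.

Two objects are {\em close} if they differ in $O(1)$ places. A {\em local modification} sends each object to a close one, and is therefore at most $\pn$-to-one. For a weight $w$ on $\cG$, let
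\[
\cV_w(F)=\min_{c}\sum_Gw(G)(F(G)-c)^2,\qquad
\cD_w(F)=\sum_{G,G'}w(G)(F(G)-F(G'))^2,
\]
where the second sum is over close pairs in the support of $w$. The radius of closeness may be increased finitely many times. We identify a set with its indicator. For $f\colon\Gc\to\mathbb R$, let
\[
\cE(f)=|\Gc|^{-1}\sum(f(H)-f(H'))^2,
\]
summed over the pairs in $\Gc$ that differ by a switch.

The two external theorems are the following.
\begin{itemize}
\item[(T)] Any two connected simple graphs with the same degrees on the same labelled vertices are joined by switches through connected simple graphs \cite{Tay}.
\item[(S)] For every graphical sequence on at most $n$ vertices, the lazy unconstrained switch chain has mixing time at most $2n^8$ \cite{OAI}. Consequently $\cV_{\cG}(F)\le\pn\sum(F(G)-F(G'))^2$, summed over the pairs in $\cG$ that differ by a switch.
\end{itemize}

By the {\em trees} of $G$ we mean its tree components. The other components are {\em cyclic}, and $c(G)$ is their number. Fix a connected spanning unicyclic subgraph of each cyclic component, and call the other edges of these components {\em spare}. A graph with $j$ trees has $m-|V|+j\ge\varepsilon n+j$ spare edges, and none of them meets a leaf. We {\em absorb} a tree by switching one of its edges with a spare edge.

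\begin{lemma}[Close graphs are joined by few switches]\label{lem:taylor}
Close graphs $H,H'\in\Gc$ are joined by $O(1)$ switches within $\Gc$. Hence $\cD_{\Gc}(f)\le\pn|\Gc|\,\cE(f)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of endpoints of edges in $H\triangle H'$, and let $H_0$ be $H$ without the edges inside $U$. Choose a minimal $X\supseteq U$ such that vertices of $U$ that are connected in $H_0$ are connected in $H_0[X]$. Then $H[X]$ and $H'[X]$ are connected, and replacing $H[X]$ by any connected graph on $X$ keeps $H$ connected.

By minimality, every leaf of a maximal spanning forest $\Phi$ of $H_0[X]$ lies in $U$. So the set $Y$ formed by $U$, the branch vertices of $\Phi$, and their $\Phi$-neighbours has bounded size. No $x\in X\setminus Y$ meets an edge $xy$ of $H_0[X]$ outside $\Phi$. Indeed, adding $xy$ and deleting the first edge $xx'$ of the $\Phi$-path from $x$ to $y$ would create a leaf $x'\notin U$. Thus $X\setminus Y$ consists of $O(1)$ paths of vertices with degree two in $H[X]$, each attached to two distinct vertices of $Y$.

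Contract each such path to one vertex and apply (T) to the two resulting graphs, which have bounded size. Every switch lifts to a switch within $\Gc$. We arrive at $H'$, except that some paths may be reversed, and each reversal is undone by one switch.
\end{proof}

The next lemma combines the embedding idea of \cite{FGMS,CDGH} with Foata's ordering of cycles by their least elements.

\begin{lemma}[Splicing the cyclic components]\label{lem:splice}
There is a random map $\sigma\colon\cG\to\cG$ that merges all cyclic components, fixes the trees and the edges at leaves, fixes connected graphs, sends close graphs to close graphs, and satisfies
\[
\sum_G2^{c(G)}\,\Pp(\sigma(G)=H)\le\pn\qquad\text{for every }H.
\]
\end{lemma}

\begin{proof}
Give each pair of vertices an independent uniform label and a uniform direction. In each cyclic component, choose the non-bridge edge with the least label. List these directed edges as $x_0y_0,\dots,x_ry_r$ by increasing label, with components $C_0,\dots,C_r$. Replace them by $x_0y_1,x_1y_2,\dots,x_ry_0$. For close graphs, only $O(1)$ entries of the list differ, so all claims but the last are clear.

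Given $H$ and $r\geq1$, there are at most $4m^2$ choices for $x_0y_1$ and $x_ry_0$. Delete these two edges, and suppose that $b$ bridges separate $y_1$ from $x_r$. They are linearly ordered and include the other new edges. Hence $G$ is determined by a composition $(l_1,\dots,l_r)$ of $b+1$, where $l_i-1$ of the bridges lie in $C_i$. These bridges and $x_iy_i$ are non-bridges of $C_i$. The labels and directions thus produce $H$ in this way with probability at most $2^{-r}\prod_{i=1}^r(l_i+\dots+l_r)^{-1}$. The products sum to one over all compositions, since they form the law of the cycle lengths of a uniform permutation listed by least elements.
\end{proof}

If $G$ has at most $K=O(1)$ trees, we {\em join} it by applying $\sigma$ and then absorbing the trees. This can be done without touching the edge of a given leaf, provided its neighbour is not a leaf. In particular,
\begin{equation}\label{eq:join}
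\sum_{G\text{ with at most }K\text{ trees}}2^{c(G)}\le\pn|\Gc|,
\end{equation}
and the same holds when that edge is prescribed on both sides.

\begin{lemma}[Transfer to connected graphs]\label{lem:transfer}
Suppose that the support of $w$ contains $\Gc$, and that on it $1\le w(G)\le2^{c(G)}$ and $w(G)=O(w(G'))$ for close $G,G'$. Assume that, for all $F$,
\[
\cV_{\Gc}(F)\le n^b\cD_w(F)+\theta|\Gc|\,\|F\|_\infty^2,
\]
and that the graphs with more than $K$ trees have total weight at most $\theta|\Gc|$. Then
\[
\Var_\mu f\le n^{O_{K,b}(1)}\cE(f)+n^{b+O(1)}\theta\|f\|_\infty^2,
\]
where the last exponent does not depend on $K$.
\end{lemma}

\begin{proof}
If $G$ has at most $K$ trees, let $F(G)$ be the mean of $f$ at the graph obtained by joining $G$. Otherwise let $F(G)=0$. Each graph is close to $\pn$ others, so pairs that involve a graph of the second kind contribute at most $\pn\theta|\Gc|\|f\|^2_\infty$ to $\cD_w(F)$. By Jensen's inequality and Lemma \ref{lem:splice}, the other pairs contribute at most $n^{O_K(1)}\cD_{\Gc}(f)$. Now apply Lemma \ref{lem:taylor}.
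\end{proof}

\begin{lemma}[Mountain climbing \cite{GPY}]\label{lem:climb}
Take a cyclic sequence of $N$ numbers in $\{0,\pm1\}$ with sum zero. There is a sequence of $O(N^2)$ arcs, from the empty arc to the whole cycle, such that each arc has sum zero and consecutive arcs differ in at most two entries.
\end{lemma}

\begin{proof}
Zero entries can be crossed one at a time, so assume that there are none. Cut the cycle at a maximum and at a minimum of the partial sums, obtaining two sides. Form a graph on the pairs of positions, one on each side, that have equal height. Join two pairs if both positions differ by one step. All degrees are even, except at the top pair and the bottom pair, so a path joins these two. Take the arcs between the two positions that contain the top.
\end{proof}

\section{Proof: Removing the leaves}\label{sec:leaves}

Let $X_\ell$ denote the neighbour of the leaf $\ell$. For $Q\subseteq V$, let $N_Q$ be the number of leaves with $X_\ell\in Q$.

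\begin{proposition}[Weak Poincar\'e inequality]\label{prop:weak}
For every fixed $a$ and all admissible $\dd$,
\[
\Var_\mu f\le n^{O_a(1)}\cE(f)+n^{-a}\|f\|_\infty^2.
\]
\end{proposition}

\begin{proposition}[Unlikely attachments of a leaf]\label{prop:attach}
There is a constant $a$ such that every admissible $\dd$ with $k\ge3$ has a set $Q$ of non-leaves with the following properties:
\begin{enumerate}
\item[(a)] $Q$ is empty or contains all vertices of degree two;
\item[(b)] $\mu(X_\ell=v)\ge n^{-a}$ for every non-leaf $v\notin Q$;
\item[(c)] $\mu(N_Q\ge3,\,X_\ell=v)\le n^{-4}\mu(X_\ell=v)$ for every $v\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma(\dd)$ be the least constant with $\Var_\mu f\le\gamma(\dd)\cE(f)$ for all $f$. Each possible transition has probability at least $1/(2m^2)$, and $\log|\Gc|\le n^2$. It therefore suffices to show that $\gamma(\dd)\le\pn$. If $k\le2$, then every graph has at most one tree, and this follows from (S) and Lemma \ref{lem:transfer} with $\theta=0$.

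Let $k\ge3$, and let $f$ have mean zero and $\|f\|_2=1$. Let $\tilde f$ be $f$ truncated at $\pm B$, where $B=n^{(a+5)/2}$. Then $\E|f-\tilde f|\le1/B$ and $\cE(\tilde f)\le\cE(f)$. Hence
\[
|\E[f;X_\ell=v]|\le(\Var\tilde f)^{1/2}+2/B.
\]
Write $g_\ell=\E[f\mid X_\ell]$. By (b) and Proposition \ref{prop:weak} with exponent $2a+10$,
\[
\E[g_\ell^2;X_\ell\notin Q]\le\Delta:=\pn\cE(f)+10n^{-4}.
\]

For the unlikely attachments, put $\Phi=\sum_\ell g_\ell\one_{\{X_\ell\in Q\}}$ and $P=\sum_\ell\E[g_\ell^2;X_\ell\in Q]=\E[f\Phi]$. Cauchy--Schwarz and (c) give $\E[\Phi^2;N_Q\le2]\le2P$ and $\E[\Phi^2;N_Q\ge3]\le n^{-3}P$. Therefore
\[
P\le4\,\E[f^2;N_Q\le2]+2n^{-3}.
\]
Let $W^0_\ell$ and $W^1_\ell$ be the contributions of $\{X_\ell\notin Q\}$ and $\{X_\ell\in Q\}$ to $\E\Var(f\mid X_\ell)$. If $N_Q\le2$, at least $k-2$ leaves have $X_\ell\notin Q$. So $(k-2)\E[f^2;N_Q\le2]\le\sum_\ell(W^0_\ell+\Delta)$. Averaging $1=W_\ell^0+W_\ell^1+\E g_\ell^2$ over $\ell$ now gives
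\begin{equation}\label{eq:rec}
1-n^{-2}\le\frac1k\sum_\ell\Big[\Big(1+\frac{4\cdot\one_{\{Q\ne\varnothing\}}}{k-2}\Big)W_\ell^0+W_\ell^1\Big]+\pn\cE(f).
\end{equation}

Given $X_\ell=v$, deleting $\ell$ leaves a uniform connected graph with an admissible degree sequence. The conditional forms $\cE$, averaged over $v$, are at most $\cE(f)$. So \eqref{eq:rec} bounds $\gamma(\dd)$ in terms of the constants of these smaller sequences. There are at most $n$ steps in this recursion, and the number of leaves never increases. By (a), the factor $1+4/(k-2)$ occurs only when $d_v\ge3$, in which case the number of leaves drops. Hence
\[
\gamma(\dd)\le\pn(1-n^{-2})^{-n}\prod_{k=3}^n\Big(1+\frac4{k-2}\Big)\le\pn.\qedhere
\]
\end{proof}

\section{Proof: Forbidding isolated edges and stars}\label{sec:stars}

Let $\cH_K$ be the set of graphs with at most $K$ isolated edges. Let $\cS_K$ be the set of graphs with at most $K$ components that are stars, isolated edges included. Write $\cH=\cH_0$ and $\cS=\cS_0$, so that $\Gc\subseteq\cS\subseteq\cH$.

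\hd{Placements.}
Give each vertex $v$ a set of $d_v$ {\em ports}. A {\em placement} in a host graph is a subgraph of it, together with an injective assignment of the edges at each vertex to its ports. Assigned ports are {\em bound}, and the others are {\em free}.

Following Tutte \cite{Tut}, create two adjacent nodes $(u,v)$ and $(v,u)$ for each host edge $uv$, and join $(u,v)$ to all ports of $u$. Placements are then the matchings of this {\em gadget} that cover all nodes other than ports. The symmetric difference of two placements consists of alternating cycles and alternating paths. The ends of the paths are the ports that are free in exactly one of the two. {\em Exchanging} a path between the placements changes the status of its two ends and of no other port.

A path is {\em positive} if both its ends are free in the first placement, {\em negative} if both are free in the second, and {\em neutral} otherwise. The number of positive paths minus the number of negative paths is half the difference between the numbers of free ports. An exchange of $O(1)$ paths is at most $\pn$-to-one on pairs of placements.

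\hd{Bits and arcs.}
We will also attach a bit to each port of certain vertices, with an odd sum at each of these vertices. For two such objects, the {\em pieces} are the alternating paths and the differing bits. At each vertex, an even number of bits differ, and we {\em link} them in pairs in a fixed order. We also link each path to the bits at its ends, whenever these differ.

Every piece has at most two links. List the pieces along the links, one component after another, as a cyclic sequence, by a rule that depends only on the differences. An arc of this sequence cuts at most four links. After the pieces of an arc have been exchanged, the original pair is determined by the new pair and the arc.

In this section and in Section \ref{sec:attach}, the host is the complete graph on the non-leaves. Attaching the leaves at random to the free ports of a uniform placement with $k$ free ports gives a uniform element of $\cH$.

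\begin{proposition}[Mixing without isolated edges or stars]\label{prop:stars}
There is a constant $K$ such that $\cV_{\cH}(F)\le\pn\cD_{\cH_K}(F)$ and $\cV_{\cS}(F)\le\pn\cD_{\cS_K}(F)$ for all $F$.
\end{proposition}

\begin{proof}
We treat $\cS$; for $\cH$, omit the bits. A permutation of the leaves is a product of at most $k$ transpositions, each of which is a local modification. So $F$ is within $\pn\cD_{\cS}(F)$ of its average over such permutations, in squared $\ell^2(\cS)$-norm. Averaging does not increase $\cD_{\cS_K}$. We may thus assume that $F$ is symmetric in the leaves, and regard it also as a function of placements with $k$ free ports.

For a set $\Pi$ of $k$ ports, let $w(\Pi)$ be the number of placements with free set $\Pi$. Let $g(\Pi)$ and $\Var_\Pi F$ be the mean and variance of $F$ over them. Consider the sets $\Pi$ that contain all ports of only $O(1)$ vertices. We claim that
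\begin{equation}\label{eq:fibre}
\sum_\Pi w(\Pi)\Var_\Pi F+\sum_{\Pi,\Pi'\text{ close}}\min(w(\Pi),w(\Pi'))\,(g(\Pi)-g(\Pi'))^2\le\pn\,\frac{\prod_vd_v!}{k!}\,\cD_{\cS_K}(F).
\end{equation}
Indeed, attach leaves to the ports in $\Pi\cap\Pi'$. What remains is an unconstrained degree sequence, containing $O(1)$ of the original leaves. Its realisations include those with free set $\Pi$ and those with free set $\Pi'$, and all of them give graphs in $\cS_K$. Apply (S) to this sequence. A graph with assigned ports arises from only $\pn$ pairs $(\Pi,\Pi')$, so summing proves \eqref{eq:fibre}.

Now put bits on all ports, with bit $0$ on every free port. A placement with $k$ free ports admits valid bits precisely when it gives no star. The number $\beta$ of valid choices is then always the same. Let $\mathscr P$ be the set of valid objects.

Fix two elements of $\mathscr P$. Give each piece the value $+1$ if it is a positive path, $-1$ if it is a negative path, and $0$ otherwise. Exchange the arcs supplied by Lemma \ref{lem:climb}. This leads from the first free set to the second in close steps. Throughout, both placements have exactly $k$ free ports. Only cut links can violate a constraint on the bits, so both have $O(1)$ violations, and hence $O(1)$ stars.

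Such a placement has at most $\pn\beta$ choices of bits with $O(1)$ violations. By absorbing stars, there are at most $\pn|\mathscr P|$ such objects in total. A step $(\Pi,\Pi')$ is therefore used by at most $\pn\beta\min(w(\Pi),w(\Pi'))|\mathscr P|$ pairs. By Cauchy--Schwarz along the paths, $\pn$ times the second sum in \eqref{eq:fibre} bounds the variance of $g$ under the weight $w$ restricted to sets that give no star. Each graph in $\cS$ has weight $\prod_vd_v!/k!$, and the result follows.
\end{proof}

\hd{Leaves at small vertices.}
A vertex is {\em small} if its degree is at most $L$, and {\em large} otherwise. Let $s(G)$ be the number of leaves with a small neighbour. Let $\E_t$ refer to the law on $\cH$ proportional to $\e^{ts}$, and put $\bar s=\E_0s$.

\begin{lemma}[Concentration of $s$]\label{lem:s}
For all $t$, we have $\Var_ts\le4\E_ts$. Hence $\E_ts\ge\e^{4t}\bar s$ for $t\le0$, and $\log\E_t\e^{xs}\le(\e^{4x}-1)\E_ts/4$ for all real $x$.
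\end{lemma}

\begin{proof}
Take two independent placements, with values $s$ and $s'$, and condition on their union. The ways to divide the paths between them are equally likely, subject to there being equally many positive and negative paths. Thus $s-s'=\sum_i\pm c_i$, where $|c_i|\le2$ is at most the number of ends of the $i$th path at small vertices. The signs of neutral paths are independent and fair, and the other signs are uniform subject to summing to zero. The conditional second moment is therefore at most $2\sum_ic_i^2\le4(s+s')$. The other claims follow by integrating $\frac{d}{dt}\E_ts=\Var_ts$.
\end{proof}

A {\em long chain} is a path of $R+2$ vertices of degree two.

\begin{lemma}[Trees are tame]\label{lem:tame}
Under the weight $\eta^s$ on $\cH$, and under the uniform weight on $\cS$, the following events have negligible probability: {\rm(a)} some tree contains a large vertex; {\rm(b)} some tree contains a long chain.
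\end{lemma}

\begin{proof}
(a) Fix a large vertex $b$ that lies in a tree. Choose distinct neighbours $z_1,\dots,z_R$ of $b$, and distinct spare edges $x_iy_i$ with the $x_i$ distinct. Replace $bz_i,x_iy_i$ by $bx_i,z_iy_i$. There are at least $(L\varepsilon n/4)^R$ choices. No tree is created, and the weight is multiplied by at least $\eta^R$.

In the result, the edges $bx_i$ are exactly the edges at $b$ that do not lead into a pendant tree, and the edges $z_iy_i$ are bridges. So at most $R!\,(2n)^R$ choices lead to a given graph. The probability that $b$ lies in a tree is at most $(8R/(\varepsilon L\eta))^R=(8/(\varepsilon R))^R$.

(b) Remove the $R$ inner vertices of the chain and join its ends. Reinsert the vertices one at a time, each subdividing an edge that meets no leaf. This preserves the weight. Let $n_2$ be the number of vertices of degree two. At the $i$th insertion there are $m-k-R+i-1\ge(n_2-R+i)+\varepsilon n-1$ choices. To reverse the operation, there are $n_2-R+i$ choices for the $i$th vertex, and at most $n^2$ for the joining edge. The probability is at most $n^2(1+\varepsilon/2)^{-R}$.
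\end{proof}

Call a graph {\em tame} if neither event occurs. For a graph $H$, let $U(H)$ be the set of directed bridges $py$ with the following properties: $p$ is not a leaf, the side of $y$ contains a cycle, and the side of $p$ is a tree with no large vertex and no long chain. The maximal such trees are disjoint. One with $j$ leaves has fewer than $j$ branch vertices, and fewer than $2j$ maximal paths of vertices of degree two. Hence
\begin{equation}\label{eq:U}
|U(H)|\le3R\,s(H).
\end{equation}

\begin{lemma}[Cost of connectivity]\label{lem:cost}
We have $\sum_{G\in\cH}\eta^{s(G)}\le\pn|\Gc|$.
\end{lemma}

\begin{proof}
It suffices to sum over tame $G$. If $G$ has $j$ trees, absorb them simultaneously, using a fixed leaf edge of each and distinct spare edges. There are at least $(\varepsilon n)^j$ choices. The result $H$ has no trees, and $s(G)\ge\max(s(H),j)$. We recover $G$ from $j$ elements of $U(H)$ and one leaf for each. The sum is therefore at most
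\[
\sum_H\sum_j\binom{|U(H)|}{j}\varepsilon^{-j}\eta^{(s(H)+j)/2}\le\sum_H\exp\big(3Rs(H)\sqrt\eta/\varepsilon\big)\,\eta^{s(H)/2}.
\]
Each term on the right is at most $1$. Now use \eqref{eq:join}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak} when $\bar s\le n^{0.2}$]
By Lemma \ref{lem:cost} and Jensen's inequality, $|\cS|\ge|\Gc|\ge n^{-O(1)}\eta^{\bar s}|\cH|$. By Lemma \ref{lem:s}, only a negligible proportion of $\cS$ has $s>n^{0.3}$.

Consider a tame $G\in\cS$ with $s\le n^{0.3}$ and at least $j$ trees. Absorb $j$ of them, using in each an edge between non-leaves. There are at least $(\varepsilon n)^j$ choices. The result $H$ lies in $\cS$ and has the same value of $s$, and at most $|U(H)|^{2j}$ choices lead to it. By \eqref{eq:U}, for fixed $j$, the proportion of $\cS$ with at least $j$ trees is at most $n^{-j/4}$.

The case $j=1$ gives $|\cS|\le\pn|\Gc|$. By absorbing stars, at most $n^{O(1)-j/4}|\Gc|$ graphs in $\cS_K$ have more than $K+j$ trees, where the $O(1)$ does not depend on $j$. Apply Proposition \ref{prop:stars} and Lemma \ref{lem:transfer}, with $j$ large in terms of $a$.
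\end{proof}

\section{Proof: Odd orientations}\label{sec:odd}

In this section, we prove Proposition \ref{prop:weak} when $\bar s>n^{0.2}$. Lemma \ref{lem:s} gives $\E_{\log\eta}s\ge n^{0.19}$. Its exponential bound with $x=-1$, together with Lemma \ref{lem:cost}, gives
\begin{equation}\label{eq:manyleaves}
|\{G\in\cH\colon s(G)\le n^{0.1}\}|\le\exp(-n^{0.18})\,|\Gc|.
\end{equation}

\hd{The auxiliary weight.}
Let $B$ consist of the large vertices and one vertex $o$ of maximum degree, and let $S=V\setminus B$. Let $M(G)$ be the number of edges inside $S$, and $c_0(G)$ the number of components that avoid $B$. Set $\nu(G)=2^{c_0(G)}$ if each of these components has $|E|-|V|$ even, and $\nu(G)=0$ otherwise.

The support of $\nu$ lies in $\cH$, and on it every tree meets $B$. The operation in Lemma \ref{lem:tame}(a) preserves this support and divides $\nu$ by at most $2^R$. So that proof shows that the graphs with more than one tree have negligible $\nu$-probability. By \eqref{eq:join}, Lemma \ref{lem:splice} and \eqref{eq:manyleaves}, the total weight $|\nu|$ satisfies
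\begin{equation}\label{eq:nu}
|\Gc|\le|\nu|\le\pn|\Gc|,\qquad \nu(s\le n^{0.1})\le\exp(-n^{0.17})\,|\nu|.
\end{equation}
By Lemma \ref{lem:transfer}, it remains to prove that, for some negligible $\theta$,
\begin{equation}\label{eq:goal}
\cV_\nu(F)\le\pn\cD_\nu(F)+\theta|\nu|\,\|F\|_\infty^2.
\end{equation}

\hd{Configurations and pairings.}
The host now consists of all pairs that meet $B$, and we only consider placements in which all ports of $B$ are bound. A {\em configuration} $\xi$ is such a placement with a bit on each port of $S$, the sum being odd at each vertex of $S$. A free port is a {\em tail} if its bit is $1$, and a {\em head} otherwise.

Let $j_v$ and $i_v$ count the tails and heads at $v$, and put
\[
b_v=j_v+i_v,\qquad T=\sum_vb_v,\qquad Y=\sum_v(j_v-i_v).
\]
Both $T$ and $Y$ are even. If $Y=0$, a {\em pairing} is a bijection from the $M=T/2$ tails to the heads. It is {\em simple} if it creates no loop and joins no two vertices twice, in either direction.

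Let $D=\sum_{v\in S}d_v$. Given a graph $G$ and an assignment of ports, the bits have $M+(D-2M)$ degrees of freedom. They must satisfy $|S|$ linear equations modulo $2$, with one dependency for each component that avoids $B$. Hence
\begin{equation}\label{eq:count}
\nu(G)=c_*\,2^{M}\,\#\{\text{configurations with a simple pairing that produce }G\},
\end{equation}
where $c_*^{-1}=2^{D-|S|}\prod_vd_v!$. Set $t_0=n^{0.05}$, and
\[
S_1=\sum_vj_vi_v,\quad S_2=\sum_vj_v(j_v-1),\quad S_3=\sum_vi_v(i_v-1),\quad
\lambda(\xi)=\frac{S_1}M+\frac{S_1^2+S_2S_3}{2M^2}=O(L^2).
\]

Part (a) of the next lemma is a switching estimate in the style of McKay \cite{McK}. Part (b) uses the squared-generator method of \cite{BCDP,Cap}, which also underlies \cite{FQW}.

\begin{lemma}[Simple pairings]\label{lem:pair}
Let $\xi$ have $Y=0$ and $M\ge t_0/4$.
\begin{enumerate}
\item[(a)] A uniform pairing is simple with probability $\exp(-\lambda(\xi)+o(1))$.
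\item[(b)] For a uniform simple pairing $\omega$, we have $\Var g\le\E\sum_{\omega'}(g(\omega)-g(\omega'))^2$. The sum is over the simple pairings obtained by swapping two heads.
\item[(c)] If $\xi'$ is close to $\xi$ and has $Y=0$, there is a local modification from the simple pairings of $\xi$ to those of $\xi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an edge of a pairing {\em generic} if its ends are neither equal nor adjacent to any of the boundedly many vertices under consideration. All but $O(L^2)$ edges are generic.

(a) List the forbidden events. Each specifies one loop, or two parallel edges that are not loops. Their probabilities sum to $\lambda+o(1)$. Condition on avoiding an initial part of the list. Any $r\le3$ specified edges are then present with probability at most $(1+O(L^2/M))M^{-r}$, because swapping each with a generic edge is injective and creates no forbidden event.

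Conversely, let the next event consist of $r$ edges $xy$. Create each of them by replacing the current edges $xq,py$ by $xy,pq$. This map is at most $M^r$-to-one. It can fail, or create another forbidden event, only in the following cases: the vertices of $x$ and $y$ are already joined; two of the partners $p,q$ lie at equal or adjacent vertices; or a partner lies at a vertex of the event. By the upper bound, these cases have probability $O(L^4/M)$. So each event has $1+O(L^4/M)$ times its unconditional probability. Multiplying gives (a).

(b) A swap is {\em allowed} if its two edges have four distinct end vertices and its two new vertex pairs are not yet joined. Let $\mathcal Lg=\sum_\alpha\nabla_\alpha g$, summed over allowed swaps, and let $\Gamma=\E\sum_\alpha(\nabla_\alpha g)^2=2\langle g,-\mathcal Lg\rangle$. We expand $\E(\mathcal Lg)^2$.

Two swaps that use four different edges and create four different vertex pairs span a square of allowed swaps. The products $\nabla_\alpha g\nabla_\beta g$ at its corners sum to $(\nabla_\alpha\nabla_\beta g)^2\ge0$.

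Call three edges a {\em clean triple} if they are vertex-disjoint and no other edge joins one of their tail vertices to one of their head vertices. The six rearrangements of their heads are clean, and form a copy of $K_{3,3}$ under swaps. Its Laplacian has eigenvalues $0,3,6$. So on this copy, the cross terms sum to at least half of the diagonal terms.

Each allowed swap lies in $M-O(L^2)$ clean triples, and only $O(L^2)$ allowed swaps are related to it in neither of these two ways. Hence $\E(\mathcal Lg)^2\ge(M/2-O(L^2))\Gamma$, and every non-zero eigenvalue of $-\mathcal L$ is at least $1$.

It remains to connect two simple pairings $\omega,\omega'$ by allowed swaps. Here genericity refers to $\omega\cup\omega'$. By swapping offending edges of $\omega$ with generic ones, we arrange that distinct edges of $\omega\cup\omega'$ are never parallel. If $\omega\ne\omega'$, take an alternating walk with $x_1y_1,x_2y_2,x_3y_3\in\omega\setminus\omega'$ and $x_1y_2,x_2y_3\in\omega'$. Take a generic edge of $\omega$, with tail $p$. Swap the heads of the tails $(x_1,p)$, then $(x_1,x_2)$, and then $(x_2,x_3)$. If $x_3=x_1$, use $(x_2,p)$ for the last swap instead. These swaps are allowed. They gain two edges of $\omega'$, lose at most one, and leave no parallel edges in the union. Repeating reaches $\omega'$.

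(c) Delete the edges at the ports where $\xi$ and $\xi'$ differ. This leaves $O(1)$ unmatched tails of $\xi'$, and equally many heads. For each such tail $x$ and head $y$ in turn, replace a generic edge $pq$ by $xq,py$.
\end{proof}

\begin{lemma}[Balancing heads and tails]\label{lem:balance}
Let $T\ge20L$. If $Y\ge0$, a local modification lowers $Y$ by $2$ or $4$. If $|Y|=O(1)$, a local modification gives $Y=0$.
\end{lemma}

\begin{proof}
We first show that $Y$ can be moved by $2$ or $4$ without touching a given vertex $v_*\in S$. This works downwards if $Y\ge-O(1)$, and upwards if $Y\le O(1)$. Call the tails {\em wrong} in the first case, and the heads in the second. There are at least $T/2-O(1)$ wrong ports.

If a vertex other than $v_*$ has a wrong port and a bound port, or two wrong ports, flip these two bits. Otherwise, the wrong ports outside $v_*$ lie at distinct vertices of the set $V_0\subseteq S$ of vertices with no bound port. Then $T/2\le|V_0|+2L$, so the placement has at least $|V\setminus V_0|+\varepsilon n-2L$ edges. Hence it has an edge inside $B$, or some $v\in S\setminus\{v_*\}$ has two bound ports. In the first case, delete that edge and attach its ends to two wrong ports. In the second, move one edge from $v$ to a wrong port. Choose the bit of the freed port so that it is not wrong, and correct the parity on another bound port of $v$. Either way, $Y$ moves by $2$.

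Now let $|Y|=O(1)$. We arrange that some $v_*$ has both a free and a bound port. If no vertex does, then $V_0$ contains a non-leaf $z$, because there is a head. Take an edge at $o$. If its other end is in $S$, move that end to $z$. If not, delete it and attach its ends to $z$ and to another vertex of $V_0$.

Flipping a free bit and a bound bit at $v_*$ changes $Y$ by some $y\in\{\pm2\}$. Steps of size at most $4$ cannot jump over $\{0,-y\}$. So we reach this set without touching $v_*$, and then flip if necessary.
\end{proof}

\hd{Tilted configurations.}
Let $Z(u,\tau)=c_*\sum_\xi\e^{uT+\tau Y}$, summed over all configurations, and let $\Pp$ be the corresponding law. Write $p_h$ for the probability that port $h$ is free, and $\bar t=\E T$. The next proof adapts the coupling of Chen and Gu \cite{CG}.

\begin{lemma}[Fluctuations under the tilt]\label{lem:fluct}
Let $\tau\le0$. Then $\Var T\le2\sum_hp_h(1-p_h)$ and $\Var b_v\le2\E b_v$. Each of $T,S_1,S_2,S_3$ has variance $O(L^4\bar t)$, and lies within $\max(\bar t,t_0)^{2/3}$ of its mean except with probability $\exp(-n^{0.004})$.
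\end{lemma}

\begin{proof}
Consider edge subsets of a finite graph, weighted by $\prod_xf_x(\deg x)$, where each $f_x$ is positive and log-concave on $\mathbb Z$. Define a second law, marked by primes, by replacing $f_x$ with $f_x(\cdot+1)$ at one node $x$. We claim that the two laws can be coupled with $\|\deg'+e_x-\deg\|_1\le1$.

We use induction on the number of edges. The claim is trivial if $x$ is isolated. Otherwise, the likelihood ratio is non-increasing in $\deg x$, so $\E'\deg x\le\E\deg x$. Hence some edge $xy$ is at most as likely under the second law. Couple this edge monotonically and remove it. If the outcomes agree, the remaining laws differ by a shift at $x$. If not, they differ by a shift at $y$, with their roles reversed. This proves the claim. Applying it twice, we see that conditioning an edge to be present rather than absent changes the degree vector by at most $2$ in $\ell^1$.

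Add to the gadget an edge from each port of $S$ to its vertex, present when the port is free. Each gadget node must then have degree exactly one, a constraint that is a limit of positive log-concave weights. Put $\alpha=\e^{u+\tau}\le\beta=\e^{u-\tau}$. Summing over the bits gives $v\in S$ the weight
\[
2^{d_v-b_v-1}(\alpha+\beta)^{b_v}\quad\text{if }b_v<d_v,\qquad\tfrac12\big[(\alpha+\beta)^{d_v}-(\beta-\alpha)^{d_v}\big]\quad\text{if }b_v=d_v.
\]
This is log-concave in $b_v$. So, given the status of any other ports, the laws of $(b_v)$ with $h$ free and with $h$ bound can be coupled at $\ell^1$-distance at most $2$. Thus the indicator that $h$ is free has covariance at most $2p_h(1-p_h)$ with $T$ and with each $b_v$. The first two bounds follow by summation.

Let $\Phi$ be the conditional mean of one of the four statistics, given the status of all ports. It has the form $\sum_v\phi_v(b_v)$ with $|\phi_v|\le L^2$. Reveal the ports one at a time. The martingale increments of $\Phi$ are $(I-p)\kappa$, where $I$ indicates a free port, $p$ is its conditional probability, and $|\kappa|\le4L^2$. This gives $\Var\Phi\le16L^4\bar t$. For $|x|\le1/(8L^2)$, the conditional mean of $\exp(x(I-p)\kappa-16x^2L^4I)$ is at most $1$. With $t=\max(\bar t,t_0)$ and $x=\pm t^{-1/2}$, we obtain
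\[
\Pp\big(|\Phi-\E\Phi|>t^{0.6}+16L^4T/\sqrt t\,\big)\le2\exp(-t^{0.1}).
\]
Apply this first to $T$, and then to the other statistics. Given the status of the ports, the bits at different vertices are independent, and at most $T$ vertices contribute. The variance decomposition and Hoeffding's inequality finish the proof.
\end{proof}

\hd{Choosing the tilt.}
At $\tau=0$ we have $\E Y\ge0$, since a free leaf is a tail and all other bits are unbiased. A configuration with $Y<0$ exists, by \eqref{eq:manyleaves} and Lemma \ref{lem:balance}. So there is a unique $\tau(u)\le0$ with $\E Y=0$, and it is smooth in $u$. We use this tilt from now on. Put
\[
A=\e^{2u},\qquad\Psi(A)=\log Z(u,\tau(u))-A/2,\qquad\rho=\bar t^{\,-1}\sum_hp_h^2.
\]
The derivative of $\log Z(u,\tau(u))$ in $u$ is $\bar t$, and $\tau'=-\Cov(T,Y)/\Var Y$. By Lemma \ref{lem:fluct},
\begin{equation}\label{eq:concave}
\frac{d\bar t}{du}=\Var(T+\tau'Y)\le\Var T\le2\bar t(1-\rho),\qquad\text{so}\qquad A^2\Psi''(A)\le-\frac{\rho\bar t}2.
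\end{equation}
In particular, $\Psi$ is concave, and $\Psi'(A)=(\bar t/A-1)/2$.

Let $A$ range over the grid $n^{-2}\mathbb Z\cap[t_0,n^2]$. Let $\nu_A$ give weight $c_*n^{-2}\e^{-A/2}A^M/M!$ to each configuration with a simple pairing. By \eqref{eq:count} and the Gamma integral, the image of $\sum_A\nu_A$ on graphs is $O(\nu)$, and is comparable to $\nu$ on $\{M\ge t_0\}$. The set $\{M<t_0\}$ has negligible $\nu$-probability by \eqref{eq:nu}. Also $|\nu_A|\le n^{-2}\e^{\Psi(A)}$, so
\begin{equation}\label{eq:upper}
|\nu|\le\pn\max_A\e^{\Psi(A)}.
\end{equation}

\begin{lemma}[The tilt is non-degenerate]\label{lem:tilt}
For $t_0\le A\le n^2$, we have $\bar t\ge t_0$, $|\tau|=O(\log n)$ and $\Pp(Y=0)\ge n^{-O(1)}$.
\end{lemma}

\begin{proof}
Let $z(T)$ be the number of placements with $T$ free ports, divided by $\prod_vd_v!$. Let $T_*$ be the least even integer above $4t_0$. We first show that
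\begin{equation}\label{eq:z}
z(T)\le\exp(-n^{0.16})\,|\nu|\qquad\text{for }T\le T_*.
\end{equation}
The free ports of a placement with $T=T_*$ can be paired simply, by the count in Lemma \ref{lem:pair}(a). Absorbing isolated edges and using \eqref{eq:manyleaves} gives $z(T_*)\le n^{O(t_0)}\exp(-n^{0.18})|\nu|$.

Exchanging one path shows that $z(T)z(T'+2)\le n^cz(T+2)z(T')$ for $T\le T'$, with a constant $c$. Suppose that $z(T+2)<n^{-c-4}z(T)$ for some $T<T_*$. Then $z(T'+2)\le n^{-4}z(T')$ for all $T'\ge T_*$. The graphs with $M$ edges inside $S$ have $\nu$-weight at most $n^{3M}z(2M)$. So $\nu(2M\ge T_*)\le n^{O(t_0)}z(T_*)$, contradicting \eqref{eq:nu}. Hence $z(T)\le n^{O(t_0)}z(T_*)$ for $T\le T_*$, which gives \eqref{eq:z}.

Since $Y$ is an integer with $\E Y=0$ and $|Y|\le n^2$, both $\{Y\ge0\}$ and $\{Y\le0\}$ have probability at least $n^{-O(1)}$. Suppose that $\bar t<t_0$ at $A=t_0$. Then $\Psi$ decreases on $[t_0,\infty)$, and $\Pp(Y\ge0,T\le2t_0)\ge n^{-O(1)}$ at $A=t_0$ by Lemma \ref{lem:fluct}. As $\tau\le0$, \eqref{eq:upper} gives $|\nu|\le n^{O(t_0)}\sum_{T\le2t_0}z(T)$. This contradicts \eqref{eq:z}. Since $\bar t$ is non-decreasing, the first claim follows.

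Thus $\Pp(T<20L)$ is negligible. By Lemma \ref{lem:balance}, $\Pp(Y\ge0,T\ge20L)\le\pn\e^{2\tau}$. The left side is at least $n^{-O(1)}$, so $|\tau|=O(\log n)$. In particular, a local modification changes the weight by at most a factor $\pn$.

Two independent configurations satisfy $Y\ge0\ge Y'$ with probability at least $n^{-O(1)}$. Exchange their pieces one at a time, in the order of Section \ref{sec:stars}. At some point, the first has $|Y|=O(1)$. Correct the $O(1)$ wrong parities in both by flipping bits. This map on pairs is $\pn$-to-one, and changes the product of the weights by at most a factor $\pn$. So $\Pp(|Y|=O(1))\ge n^{-O(1)}$, and Lemma \ref{lem:balance} gives the last claim.
\end{proof}

Call $\xi$ {\em typical} if $T,S_1,S_2,S_3$ are within $2\bar t^{\,2/3}$ of their means. Let $\lambda(A)$ be the value of $\lambda$ at these means. For typical $\xi$ with $Y=0$, we have $\lambda(\xi)=\lambda(A)+o(1)$. Let $\mu_A=\Pp(\cdot\mid Y=0)$. Lemmas \ref{lem:pair}(a), \ref{lem:fluct} and \ref{lem:tilt} show that atypical configurations have negligible probability under both $\mu_A$ and $\nu_A/|\nu_A|$. They also show that the two laws are comparable on typical configurations, and that
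\begin{equation}\label{eq:cell}
|\nu_A|=\exp\big(\Psi(A)-\lambda(A)+O(\log n)\big).
\end{equation}

Let $\mathcal I$ be the set of grid points at which $\Psi$ is within $L^3$ of its maximum over the grid. It is an interval, by concavity. Since $\lambda=O(L^2)$, the grid points outside $\mathcal I$ carry a negligible part of $|\nu|$.

\begin{lemma}[The cost of simplicity is constant]\label{lem:lambda}
The function $\lambda(A)$ varies by $O(1)$ on $\mathcal I$.
\end{lemma}

\begin{proof}
Put $x_i=\E S_i/\bar t$, so that $\lambda=2x_1+2x_1^2+2x_2x_3$ and $x_i\le L$. We have $\frac d{du}\E S_i=\Cov(S_i,T+\tau'Y)$. By \eqref{eq:concave} and Lemma \ref{lem:fluct}, this is $O(L^2\bar t)$. Hence $d\lambda/du=O(L^3)$. Moreover,
\[
\E S_i\le\sum_v\big(\Var b_v+(\E b_v)^2\big)\le(2+L\rho)\,\bar t,
\]
so $\lambda>42$ implies $\rho>1/L$.

If $\lambda\le50$ on $\mathcal I$, we are done. Otherwise, $\rho>1/L$ on a $u$-interval of radius $\Omega(L^{-3})$ around a point of $\mathcal I$. There \eqref{eq:concave} gives $A^2\Psi''\le-t_0/(2L)$. Since $t_0n^{-0.04}/L$ is much larger than $L^3$, the interval $\mathcal I$ has length $O(n^{-0.02})$ in the variable $u$. So $\lambda$ varies by $o(1)$ on it.
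\end{proof}

\begin{lemma}[Paths between balanced configurations]\label{lem:paths}
For $A\in\mathcal I$ and some negligible $\theta$,
\[
\Var_{\mu_A}g\le\pn\sum\mu_A(\xi)(g(\xi)-g(\xi'))^2+\theta\|g\|_\infty^2,
\]
where the sum is over close typical configurations with $Y=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu}--\eqref{eq:upper} and \eqref{eq:cell}, $|\nu_A|\ge\exp(-O(L^3))|\nu|$. So, outside a set of negligible $\mu_A$-probability, a configuration is typical and has at least $K$ free leaves, for any fixed $K$. Take two such configurations. After a local modification that relabels leaves of the second, we may assume that the same $K$ leaves are free in both.

We now refine the pieces. They are the differing bits and the {\em single edges} of all alternating paths and cycles. Consecutive edges are linked, and the link between a path and a bit is attached to the corresponding end edge. Each piece still has at most two links.

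For each port, assign the difference between its contributions to $Y$ in the two configurations to the end edge at that port, if there is one, and otherwise to its bit. These values are at most $2$ in absolute value, and they sum to zero. Split them into unit entries and apply Lemma \ref{lem:climb}. Exchanging the resulting arcs transforms each configuration into the other, through objects that violate $O(1)$ constraints.

We repair each such object as follows. Delete the $O(1)$ host edges at which the matching is faulty. Attach the ports of $B$ that are now free to distinct leaves among the $K$ reserved ones, which no exchange has touched. Then correct the parities by flipping bits. The result is a configuration with $|Y|=O(1)$, provided $K$ is a large enough constant.

The two repaired configurations determine the original pair up to $\pn$ choices. The product of their weights agrees with the original product up to a factor $\pn$. Since $\Pp(Y=0)\ge n^{-O(1)}$, the pairs whose path visits a given $\xi$ have total $\mu_A\otimes\mu_A$-mass at most $\pn\Pp(\xi)$.

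By Lemma \ref{lem:fluct}, we may therefore discard the negligible mass of pairs whose path visits a configuration with a statistic more than $\bar t^{\,2/3}$ from its mean. On the other paths, apply Lemma \ref{lem:balance} at every step. This gives paths of length $\pn$ through typical configurations with $Y=0$, in close steps. Each $\xi$ is visited by mass at most $\pn\mu_A(\xi)$. Cauchy--Schwarz along the paths proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal}]
Fix $A\in\mathcal I$. For typical $\xi$, let $g(\xi)$ be the mean of $F$ over its simple pairings, and set $g=0$ otherwise. Lemma \ref{lem:pair}(b) bounds the variance of $F$ given $\xi$.

For close typical $\xi,\xi'$, the numbers of simple pairings agree up to a factor $\pn$. By Lemma \ref{lem:pair}(c), $(g(\xi)-g(\xi'))^2$ is at most $\pn$ times the sum of two terms: the variance of $F$ given $\xi'$, and the mean squared change of $F$ under that local modification. Together with Lemma \ref{lem:paths}, and regarding $\nu_A$ as a weight on graphs, this gives
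\begin{equation}\label{eq:onecell}
\cV_{\nu_A}(F)\le\pn\cD_\nu(F)+\theta|\nu_A|\,\|F\|_\infty^2
\end{equation}
with $\theta$ negligible.

Let $F_A$ be the mean of $F$ under $\nu_A$. For neighbouring grid points $A,A'$, the weights $\nu_A$ and $\nu_{A'}$ agree pointwise up to a constant factor. Hence $|\nu_A|(F_A-F_{A'})^2=O(\cV_{\nu_A}(F))$.

By \eqref{eq:cell}, Lemma \ref{lem:lambda} and the concavity of $\Psi$, we have $|\nu_A|\ge n^{-O(1)}\min(|\nu_{A_1}|,|\nu_{A_2}|)$ whenever $A_1\le A\le A_2$ lie in $\mathcal I$. Telescoping along the grid therefore bounds the variance of $F$ under $\sum_{A\in\mathcal I}\nu_A$ by $\pn\sum_{A\in\mathcal I}\cV_{\nu_A}(F)$. Now \eqref{eq:onecell} gives \eqref{eq:goal}. This completes the proof of Proposition \ref{prop:weak}.
\end{proof}

\section{Proof: Unlikely attachments of a leaf}\label{sec:attach}

In this section, we prove Proposition \ref{prop:attach}. Here $\Pp$ is the uniform law on $\cH$, and $q_v=\Pp(X_\ell=v)$. We use two constants, $a_0$ and then $a_1$, chosen sufficiently large in this order.

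Any tree other than an edge can be used to create an isolated edge. Indeed, if $\ell_1p_1$ and $\ell_2p_2$ are two of its leaf edges and $xy$ is spare, replace these three edges by $\ell_1\ell_2$, $p_1x$ and $p_2y$.

\hd{Trees are not very rare.}
Suppose that $\Pp(G\text{ has a tree})>n^{-a_1}$. Apply the first inequality of Proposition \ref{prop:stars} to the indicator of having no tree. Both this event and its complement contain at least $n^{-a_1}|\Gc|$ graphs of $\cH$. So at least $n^{-O(1)}|\Gc|$ graphs have a tree and are close to a graph with none. These graphs have $O(1)$ trees.

Fix a non-leaf $v$. In each such graph, create an isolated edge if there is none, relabel leaves so that it contains $\ell$, and switch it with an edge at $v$ so that $X_\ell=v$. By \eqref{eq:join}, $\mu(X_\ell=v)\ge n^{-O(1)}$. Thus $Q=\varnothing$ has the required properties.

\hd{Trees are very rare.}
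Suppose now that $\Pp(G\text{ has a tree})\le n^{-a_1}$, and let $Q_0$ be the set of non-leaves with $q_v\le n^{-a_0}$. If $X_\ell=u$ has degree two, then any other non-leaf $v$ has a neighbour $z$ that is neither equal nor adjacent to $u$. Replacing $\ell u,vz$ by $\ell v,uz$ shows that $q_v\ge n^{-O(1)}q_u$.

Set $Q=\varnothing$ if some vertex of degree two lies outside $Q_0$, and $Q=Q_0$ otherwise. Then (a) holds, and $q_v\ge n^{-a_0-O(1)}$ for all non-leaves $v\notin Q$. For $a_1$ large, at least half of the graphs in $\cH$ with $X_\ell=v$ have no tree. So \eqref{eq:join} gives (b).

For (c), fix $v\in Q$ and a port $h$ of $v$. Conditioning on $X_\ell=v$ amounts to conditioning on $h$ being free. Let $Z_j$ be the number of placements with $j$ free ports, and $Z_j^h$ the number of these in which $h$ is free. We may assume that $Z_k^h>0$.

Given a placement with $k-2$ free ports, delete an edge at $v$, or any edge if $v$ has none. Then $v$ has a free port, so $Z_{k-2}\le\pn q_vZ_k$. Next, take a placement counted by $Z^h_{k-2}$ and one counted by $Z_k$. Some path is negative, and it cannot end at $h$. Exchanging it gives $Z^h_{k-2}Z_k\le\pn Z_k^hZ_{k-2}$.

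If a graph has two trees, one of them avoids $\ell$, and we can use it to create an isolated edge. Therefore
\[
\Pp(G\text{ has at least two trees}\mid X_\ell=v)\le\pn Z^h_{k-2}/Z_k^h\le n^{O(1)-a_0}\le\tfrac12.
\]
By \eqref{eq:join}, the connected graphs form a proportion at least $n^{-O(1)}$ of $\{G\in\cH\colon X_\ell=v\}$. This exponent does not depend on $a_0$.

Finally, take two placements with $k$ free ports, the first with $h$ free and $N_Q\ge3$, and the second with $N_Q=0$. Some alternating path ends at a port of $Q$ and does not end at $h$. Exchange it, together with a negative path if it is positive. Both placements still have $k$ free ports, $h$ remains free in the first, and the second now has $N_Q\ge1$. Hence
\[
\Pp(N_Q\ge3\mid X_\ell=v)\,\Pp(N_Q=0)\le\pn\,\Pp(N_Q\ge1)\le n^{O(1)-a_0}.
\]
Since $\Pp(N_Q=0)\ge1/2$, we obtain $\mu(N_Q\ge3\mid X_\ell=v)\le n^{O(1)-a_0}$ whenever the conditioning is possible. For $a_0$ large, this is (c). This proves Proposition \ref{prop:attach}, and with it Theorem \ref{thm:main}. \qed

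\end{document}
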